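\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\eps{\varepsilon}
\newcommand\C{\mathbb C}
\newcommand\call{\mathcal L}
\renewcommand\P{\mathbb P}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Unexpected hypersurfaces through Fermat-type configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Malara, Szemberg and Szpond found an unexpected quartic surface with a general triple point through a Fermat-type configuration of $31$ points. We study the corresponding configuration of $n^N+N+1$ points in $\P^N$, for all $N\ge3$ and $n\ge3$. We determine the degrees $d$ and multiplicities $m$ for which it admits an unexpected hypersurface, provided that $d<2n$ or $m\le d+1-n/2$. The answer is an explicit interval of multiplicities together with three sporadic cases. The quartic turns out to be the first of a family of irreducible unexpected surfaces of degree $n+2e-1$ with a general point of multiplicity $3e$.
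\end{abstract}

\section{Introduction}

Let $W$ be a finite set in $\P^N(\C)$ and let $R$ be a general point. We write $\call_N(d;W,m)$ for the linear system of hypersurfaces of degree $d$ which contain $W$ and have multiplicity at least $m$ at $R$. Its projective dimension is bounded below by the \emph{expected dimension}
\[
\edim\call_N(d;W,m)=\max\left\{-1,\ \dim I(W)_d-\binom{N+m-1}{N}-1\right\}.
\]
When the dimension is larger, the system is \emph{special} and its members are \emph{unexpected hypersurfaces}. Equivalently, the system is non-empty and the fat point $mR$ imposes dependent conditions on $I(W)_d$.

\begin{problem}\label{prob}
Given $W$, find all pairs $(d,m)$ for which $\call_N(d;W,m)$ is special.
\end{problem}

The subject was started by Cook II, Harbourne, Migliore and Nagel \cite{CHMN}, who treated plane curves with $d=m+1$. The first example in higher dimension is due to Bauer, Malara, Szemberg and Szpond \cite[Theorem 6]{BMSS}. It is the case $N=n=3$, $(d,m)=(4,3)$ for the \emph{Fermat-type configuration}
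\[
W=Z\cup\{E_0,\dots,E_N\},\qquad Z=\{x_0^n=\dots=x_N^n\},
\]
where the $E_i$ are the coordinate points. Their quartic has four further double points.

Harbourne, Migliore, Nagel and Teitler \cite{HMNT} then determined the triples $(N,d,m)$ which occur for \emph{some} finite set, the set being chosen to suit the triple. Later developments are described in \cite{HMN} and \cite{Mal}. The work closest to ours is that of Szpond \cite{Szp}. She found unexpected plane curves of degree $n+2$ through $W$ with a general point of multiplicity $4$, and she studied quartics through $W$ for $n=3$ and odd $N$, using cones over the surface from \cite{BMSS}. She observed that a triple point imposes three conditions fewer than expected on these quartics, and noted that no theoretical proof was known. Her paper also treats several general fat points, which we do not consider.

In this note we solve Problem \ref{prob} for Fermat-type configurations with arbitrary $N\ge3$ and $n\ge3$, in the range where $d<2n$ or $m\le d+1-n/2$. This range contains all degrees as soon as $m\le\frac32n+1$. Our main result is Theorem \ref{thm:main}. It says that, apart from three sporadic cases, $\call_N(n+k;W,m)$ is special exactly when
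\[
\tfrac{N+1}{N}(k+1)+1\ \le\ m\ \le\ \tfrac32(k+1).
\]
Theorem \ref{thm:surface} gives explicit surfaces attaining the upper bound and locates their additional double points. It contains the theorem of \cite{BMSS} for a general point $R$ as its first case. The proofs do not rely on computer calculations. The remaining range is discussed in Section \ref{sec:final}.

Some of the tools come from the classical theory of Pad\'e approximation to binomial functions, for which see \cite{BMO}. Lemma \ref{lem:pfaff} is a form of Pfaff's transformation of hypergeometric polynomials. The construction in Section \ref{sec:surfaces} is a two-variable variant of Hermite's device of integrating a power of a polynomial between its roots.

\section{Fermat-type configurations and a general fat point}\label{sec:setup}

From now on $Z$ and $W$ are the Fermat-type configurations defined above.

\begin{theorem}\label{thm:main}
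Let $N\ge3$, $n\ge3$, $m\ge2$ and $d=n+k$. Assume that
\begin{equation}\label{eq:range}
d<2n\qquad\text{or}\qquad m\le d+1-\tfrac n2 .
\end{equation}
\begin{itemize}
\item[(a)] The system $\call_N(d;W,m)$ is non-empty if and only if $m\le\frac32(k+1)$.
\item[(b)] It is special if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\frac{N+1}{N}(k+1)+1\le m\le\frac32(k+1)$;
\item[(ii)] $(k,m)=(1,3)$;
\item[(iii)] $N=3$ and $(k,m)=(2,4)$ or $(3,6)$.
\end{itemize}
\end{itemize}
\end{theorem}

In $\P^3$, for large $n$, the list of special pairs $(k,m)$ thus begins with
\[
(1,3),\ (2,4),\ (3,6),\ (5,9),\ (7,12),\ (8,13),\ (9,15).
\]
The proof is completed in Section \ref{sec:indep}. Here we translate the problem into linear algebra. We put
\[
e=m-k-1,
\]
so that \eqref{eq:range} reads: $k<n$ or $2e\le n$. Until the final proof we assume $1\le e\le n$.

Rescaling the coordinates moves $R=(a_0:\ldots:a_N)$ to $(1:\ldots:1)$. Then $Z$ is given by $(x_0^n:\ldots:x_N^n)=(t_0:\ldots:t_N)$, where the $t_i=a_i^{-n}$ are general. Let $S=\C[x_0,\dots,x_N]$. For $g=(g_0,\dots,g_N)\in S_k^{N+1}$ put
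\[
\pi_t(g)=\sum t_ig_i,\qquad \ev(g)=\bigl(g_0(E_0),\dots,g_N(E_N)\bigr).
\]
The ideal $I(Z)$ is generated by the binomials $t_jx_i^n-t_ix_j^n$. Hence $I(Z)_d$ consists of the forms $\sum x_i^ng_i$ with $\pi_t(g)=0$, and $I(W)_d$ of those with $\ev(g)=0$ as well.

Let $D=\sum\partial/\partial x_i$ and let $A=\ker D$, the ring generated by the differences $x_i-x_j$. For any one of the variables $u$ we have $S=A[u]$, and $D$ is differentiation with respect to $u$ over $A$. A form of degree $d$ has multiplicity at least $m$ at $R$ if and only if it lies in the kernel of the surjection
\[
D^{d-m+1}=D^{n-e}:S_d\to S_{k+e}.
\]
Write $(\alpha)_b=\alpha(\alpha+1)\cdots(\alpha+b-1)$ and define $A$-linear operators on $S$ by
\[
T_{u,\alpha}(u^b)=\frac{(\alpha)_b}{(e+1)_b}\,u^b,\qquad T_i=T_{x_i,n+1}.
\]
For $\alpha>0$ the operator $T_{u,\alpha}$ is bijective. For an integer $\alpha\le0$ its image is $\ker D^{1-\alpha}$, and it is bijective on this subspace, in particular on forms of degree at most $-\alpha$. We have
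\[
D^{n-e}(x_i^ng_i)=\frac{n!}{e!}\,x_i^e\,T_ig_i .
\]
So the multiplicity condition on $\sum x_i^ng_i$ says that $g$ lies in the graded $A$-module
\[
K=\Bigl\{g\in S^{N+1}:\ \sum x_i^e\,T_ig_i=0\Bigr\}.
\]

\begin{lemma}\label{lem:criterion}
Let $k\ge1$. Then $mR$ imposes independent conditions on $I(W)_d$ if and only if $k\ge N(e-1)$ and $(\pi_t,\ev):K_k\to S_k\oplus\C^{N+1}$ is surjective.
\end{lemma}

\begin{proof}
Consider the maps $\Psi=(\pi_t,\ev)$ and $\Delta(g)=\sum x_i^eT_ig_i$ on $S_k^{N+1}$. The map $\Psi$ is surjective: $\pi_t$ is surjective, and its kernel contains the vectors whose only non-zero entries are $g_i=t_jx_i^k$ and $g_j=-t_ix_i^k$. Independence means that $\Delta$ maps $\ker\Psi$ onto $S_{k+e}$. This is equivalent to the surjectivity of $(\Delta,\Psi)$, and hence to the surjectivity of both $\Delta$ and $\Psi|_{K_k}$. The image of $\Delta$ is $(x_0^e,\dots,x_N^e)_{k+e}$. It equals $S_{k+e}$ if and only if $k+e>(N+1)(e-1)$, that is, $k\ge N(e-1)$.
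\end{proof}

The $x_i^e$ form a regular sequence, so the elements of $K$ are given by
\begin{equation}\label{eq:koszul}
g_i=\sum_{j\ne i}T_i^{-1}(x_j^eh_{ij}),\qquad h_{ij}=-h_{ji}\in S.
\end{equation}
To bound ranks from below for general $t$, we take $t_i=\eps^i$ and replace $h_{ij}$ by $h_{ij}/t_i$ for $i<j$. Then
\begin{equation}\label{eq:param}
t_ig_i=\sum_{j>i}T_i^{-1}(x_j^eh_{ij})-\sum_{j<i}\eps^{i-j}\,T_i^{-1}(x_j^eh_{ji}).
\end{equation}
As $\eps\to0$, the map $\pi_t$ tends to the addition map
\begin{equation}\label{eq:limit}
\bigoplus_{i<j}P^{ij}\longrightarrow S,\qquad\text{where } P^{ij}=T_i^{-1}(x_j^eS).
\end{equation}

\section{An upper bound for the multiplicity}\label{sec:bound}

We study \eqref{eq:limit} by letting two variables coincide. This requires a slightly larger class of modules. For distinct variables $u,v$ and integers $c,c'\ge0$ put $a=e-c-c'$ and
\[
P_{c,c'}(u,v)=T_{u,1+n+c}^{-1}(v^aS).
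\]
Here and below a power with exponent $\le0$ is read as $1$. Thus $P^{ij}=P_{0,0}(x_i,x_j)$. These modules can also be described starting from the second variable.

\begin{lemma}\label{lem:pfaff}
We have $P_{c,c'}(u,v)=\{g\in S:\ T_{v,1-n+c'}\,g\in u^aS\}$.
\end{lemma}

\begin{proof}
We may assume $a\ge1$. Put $\alpha=1+n+c$, $\beta=1-n+c'$ and $\delta=v-u\in A$, so that $\alpha-e-1=1-a-\beta$. Expand $v^l=(u+\delta)^l$, apply $T_{u,\alpha}^{-1}$ and substitute $u=v-\delta$. The Chu--Vandermonde identity $\sum_i\binom ri(-1)^i(x)_i/(y)_i=(y-x)_r/(y)_r$ gives
\begin{equation}\label{eq:chu}
T_{u,\alpha}^{-1}(v^l)=\frac1{(\alpha)_l}\sum_{b=0}^l\binom lb(e+1)_b\,(\alpha-e-1)_{l-b}\,v^b\delta^{l-b}.
\end{equation}
Applying $T_{v,\beta}$ replaces $(e+1)_b$ by $(\beta)_b$. For $l\ge a$ we have
\[
(\beta)_b\,(1-a-\beta)_{l-b}=(-1)^{l-b}(\beta)_a\,(\beta+a-l+b)_{l-a},
\]
and the last factor is a polynomial of degree $l-a$ in $b$. Hence $T_{v,\beta}T_{u,\alpha}^{-1}(v^l)$ arises from $(v-\delta)^l=u^l$ by applying a polynomial of degree at most $l-a$ in the operator $vD$. It is therefore divisible by $u^a$. This proves the inclusion $\subset$.

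Now $S=P_{c,c'}(u,v)\oplus\ker D^a$. Since $a\le n-c'$, the operator $T_{v,\beta}$ maps $\ker D^a$ injectively to itself. As $\ker D^a\cap u^aS=0$, equality follows.
\end{proof}

Let $\eta=u-u'$ be the difference of two variables, and let $\bar S=S/(\eta)$, viewed as the polynomial ring without $u'$. The operators $T$ are compatible with reduction modulo $\eta$. For a graded $A$-submodule $M\subset S$ put
\[
\ini^\eta_jM=\{g\bmod\eta:\ \eta^jg\in M\}\subset\bar S.
\]
The codimension of $(M\cap\eta^iS)_k$ in $(\eta^iS)_k$ is the sum over $j\ge i$ of the codimensions of $(\ini_j^\eta M)_{k-j}$ in $\bar S_{k-j}$.

We shall use the following consequence of the Vandermonde determinant: a non-zero polynomial in one variable with $\rho$ terms vanishes at $1$ to order less than $\rho$.

\begin{lemma}\label{lem:collide}
For $a,b\ge0$ we have $\ini_j^\eta(u^a,u'^b)=(u^\kappa)$ with $\kappa=\min\{a,b,\lfloor\frac{a+b-j}2\rfloor\}$.
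\end{lemma}

\begin{proof}
It suffices to work in $\C[u,u']$. In degree $r<a+b$ the ideal has a basis of
\[
\rho(r)=\max\{0,\ r-a+1,\ r-b+1,\ 2r-a-b+2\}
\]
monomials, so the $\eta$-adic orders of its non-zero elements are exactly $0,\dots,\rho(r)-1$. In higher degrees it contains all forms. Thus $u^i\in\ini_j^\eta(u^a,u'^b)$ if and only if $i\ge a$ or $i\ge b$ or $2i+j\ge a+b-1$.
\end{proof}

\begin{proposition}\label{prop:empty}
If $k<n$ and $m>\frac32(k+1)$, then $\call_N(n+k;Z,m)$ is empty.
\end{proposition}

\begin{proof}
For $k<0$ we have $I(Z)_{n+k}=0$. For $k\ge0$ we may take the least admissible $m$. Then $e=\lceil k/2\rceil+1\le n$ and $k\le2e-2$. It suffices to show that \eqref{eq:limit} is injective in degree $k$, for then $\pi_t$ is injective on $K_k$ for general $t$.

For $0\le r\le k$ put $a=\lceil\frac{r+1}2\rceil\le e$ and $b=\lfloor\frac{r+1}2\rfloor\le e-1$. We claim that for every $N\ge0$ the sum of the modules
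\[
x_0^bS,\qquad P_{e-a,0}(x_0,x_l)\quad(1\le l\le N),\qquad P^{il}\quad(1\le i<l\le N)
\]
is direct in degree $r$. This is enough, because $P^{0l}\subset P_{e-a,0}(x_0,x_l)$ by Lemma \ref{lem:pfaff}.

We use induction on $N$, the case $N=0$ being trivial. Put
\[
M_1=x_0^bS+P_{e-a,0}(x_0,x_1),\qquad M_l=P_{e-a,0}(x_0,x_l)+P^{1l}\quad(l\ge2).
\]
The operator $T_{x_0,1+n+e-a}$ maps the summands of $M_1$ to $(x_0^b)$ and $(x_1^a)$. By Lemma \ref{lem:pfaff}, the operator $T_{x_l,1-n}$ maps the summands of $M_l$ into $(x_0^a)$ and $(x_1^e)$. Both operators are injective in degree $r$, and $r<a+b<a+e$. So these two-term sums are direct in degree $r$.

Let $\eta=x_0-x_1$ and $0\le j\le r$, and let $a',b'$ be the numbers attached to $r'=r-j$. Since $a+b=r+1$ and $a+e\ge r+2$, Lemmas \ref{lem:pfaff} and \ref{lem:collide} give
\[
\ini_j^\eta M_1=x_0^{b'}\bar S,\qquad \ini_j^\eta M_l\subset P_{e-a',0}(x_0,x_l)\quad(l\ge2).
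\]
Also, for $2\le i<l$, the module $\ini_j^\eta P^{il}$ is the module $P^{il}$ of $\bar S$.

Suppose there is a non-trivial relation of degree $r$ among elements of the $M_l$ and of the $P^{il}$ with $i\ge2$. Divide it by the highest power $\eta^j$ dividing all its terms and reduce modulo $\eta$. The result is a non-trivial relation of degree $r'$ in fewer variables, contrary to the induction hypothesis.
\end{proof}

\section{Surfaces with $n^3+4$ base points and a general point of multiplicity $3e$}\label{sec:surfaces}

The bound in Proposition \ref{prop:empty} is attained already in $\P^3$. Let $n\ge2e$. Up to a scalar there is a unique non-zero polynomial
\[
\phi(x)=x^nU(x)+V(x),\qquad \deg U<e,\quad\deg V<2e,
\]
divisible by $(x-1)^{3e-1}$. By the Vandermonde argument above, all its $3e$ coefficients are non-zero and its order at $1$ is exactly $3e-1$. Its other $n-2e$ roots are therefore non-zero. They are simple, because the Wronskian of $\phi$ and $V$ is non-zero, has degree at most $n+3e-3$ and is divisible by $x^{n-1}(x-1)^{3e-2}$.

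\begin{theorem}\label{thm:surface}
Let $N=3$, $e\ge1$ and $n\ge\max\{3,2e\}$. For a general point $R=(a_0:a_1:a_2:a_3)$ there is an irreducible surface of degree $n+2e-1$ which contains $Z$, has multiplicity $e$ at each coordinate point and has multiplicity $3e$ at $R$. It has $4(n-2e)$ additional double points
\[
(\rho a_0:a_1:a_2:a_3),\quad(a_0:\rho a_1:a_2:a_3),\quad(a_0:a_1:\rho a_2:a_3),\quad(a_0:a_1:a_2:\rho a_3),
\]
where $\rho$ runs through the roots of $\phi$ other than $1$.
\end{theorem}

\begin{proof}
\emph{The equation.} We use the coordinates of Section \ref{sec:setup}. Let $\chi(u)=\prod_{i=0}^3(u-x_i)$, let $\sigma_i$ be the elementary symmetric functions of the variables, and put
\[
H(u,v)=\frac{\chi(u)/u-\chi(v)/v}{u-v}=u^2+uv+v^2-\sigma_1(u+v)+\sigma_2-\frac{\sigma_4}{uv}.
\]
For $i\ne j$, the expression $H(yx_i,zx_j)$ is a quadratic form in $x_0,\dots,x_3$. Its coefficients are Laurent polynomials of degree at most $2$ in each of $y$ and $z$. Since $n\ge2e$, the integral
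\[
\omega_{ij}=\int_1^\infty\!\!\int_1^\infty(yz)^{-n-1}(yx_i-zx_j)\,H(yx_i,zx_j)^{e-1}\,dy\,dz
\]
converges and defines a form of degree $2e-1$. We have $\omega_{ji}=-\omega_{ij}$. Define $Q$ and $F_0,\dots,F_3$ by
\[
Q=\sum_{l=0}^3t_lF_l=\frac12\sum_{\tau}\sgn(\tau)\,t_{\tau(0)}\,x_{\tau(1)}^n\,\omega_{\tau(2)\tau(3)},
\]
where $\tau$ runs through the permutations of $\{0,1,2,3\}$. Thus
\[
F_0=x_1^n\omega_{23}+x_2^n\omega_{31}+x_3^n\omega_{12}.
\]
This form is alternating in $x_1,x_2,x_3$, and the other $F_l$ arise from it by even permutations. By antisymmetry $\sum x_l^nF_l=0$, so $Q$ vanishes on $Z$.

The form $\omega_{ij}$ has degree at most $e-1$ in each of the two variables other than $x_i,x_j$. The coefficient of $x_2x_3$ in $H(yx_0,zx_1)$ is $1-1/(yz)$, so $x_0(x_2x_3)^{e-1}$ has a positive coefficient in $\omega_{01}$. Hence for general $t$ the form $Q$ has degree exactly $n+e-1$ in each variable. It is therefore non-zero and has multiplicity $e$ at each $E_i$.

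\emph{The multiplicity at $R$.} Let all $x_i$ be real and within $\eps$ of $1$. Put
\[
\Theta(u,v)=(uv)^{-n-1}(u-v)H(u,v)^{e-1},\qquad \Omega_{ij}=\int_{x_i}^\infty\!\!\int_{x_j}^\infty\Theta(u,v)\,dv\,du.
\]
Then $\omega_{ij}=(x_ix_j)^n\Omega_{ij}$. As $\Theta$ is antisymmetric,
\[
\frac{F_0}{(x_1x_2x_3)^n}=\Omega_{12}-\Omega_{13}-\Omega_{32}+\Omega_{33}=\int_{x_1}^{x_3}\!\!\int_{x_2}^{x_3}\Theta(u,v)\,dv\,du.
\]
On this rectangle $H(u,v)$ is the derivative of $\chi(u)/u$ at an intermediate point, so it is $O(\eps^3)$. Hence $\Theta=O(\eps^{3e-2})$ and $F_0=O(\eps^{3e})$. Thus every $F_l$ has multiplicity at least $3e$ at $R$. By Proposition \ref{prop:empty} the multiplicity of $Q$ is exactly $3e$.

\emph{Irreducibility.} Suppose that the $F_l$ have a common factor $G$ of degree $g>0$. For general $t$ it vanishes at no point of $Z$. Then $Q/G$ lies in $\call_3(n+2e-1-g;Z,3e-g)$, contrary to Proposition \ref{prop:empty}. By Bertini's theorem it remains to exclude that the image of $(F_0:\ldots:F_3)$ is a curve. In that case each component of a general $Q$ would map to a point $(c_0:\ldots:c_3)$ with all $c_l\ne0$. It would thus be the irreducible surface $\sum c_lx_l^n=0$. This is impossible, since $n<\deg Q<2n$.

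\emph{The double points.} The form $F_0$ vanishes to order at least $3$ along the line $x_1=x_2=x_3$, and $F_3$ is divisible by $x_1-x_2$. By cyclic symmetry $Q$ vanishes on this line, and at the point $(x,1,1,1)$ we have
\[
dQ=\psi(x)\bigl(t_3(dx_1-dx_2)+t_1(dx_2-dx_3)+t_2(dx_3-dx_1)\bigr),\qquad\psi(x)=\frac{\partial F_3}{\partial x_1}(x,1,1,1).
\]
The degree bounds and the multiplicity at $R$ show that $\psi$ is a scalar multiple of $\phi$.

To see that $\psi\ne0$, let $g_3\ne0$ be the coefficient of $x_0^{e-1}$ in $\omega_{12}$, and define $g_1,g_2$ cyclically. Up to a scalar $\sum x_i^ng_i$ equals $\partial^{e-1}F_0/\partial x_0^{e-1}$, so it has multiplicity at least $2e+1$ at $R$. Thus $(0,g_1,g_2,g_3)\in K_e$. Since $g_3$ is alternating in $x_1,x_2$, it is a multiple of $T_3^{-1}(x_1^e-x_2^e)$. Its derivative with respect to $x_1$ at $R$ is therefore non-zero. Up to sign this derivative is the coefficient of $x^{n+e-1}$ in $\psi$.

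So $Q$ is singular at $(\rho:1:1:1)$, while $\partial^2Q/\partial x_0\partial x_1=\psi'(\rho)(t_3-t_2)\ne0$ there. The other three lines are treated in the same way.
\end{proof}

\begin{remark}
For $e=1$ the form $\omega_{ij}$ is a multiple of $x_i-x_j$. In the original coordinates the surface is
\[
\det\bigl(x_i^n,\ a_i^{n-1}x_i,\ a_i^n,\ 1\bigr)_{0\le i\le3}=0,
\]
and $\phi=x^n-nx+n-1$. For $n=3$ we get $\phi=(x-1)^2(x+2)$, and we recover the quartic of \cite{BMSS} with its four double points. By Theorem \ref{thm:main} the surfaces are unexpected for every $e$.
\end{remark}

\section{Three sporadic cases}

In terms of $(k,e)$, the cases (ii) and (iii) of Theorem \ref{thm:main} are $(1,1)$, $(2,1)$ and $(3,2)$.

\begin{proposition}\label{prop:sporadic}
The map $(\pi_t,\ev):K_k\to S_k\oplus\C^{N+1}$ is not surjective if $(k,e)=(1,1)$, or if $N=3$ and $(k,e)=(2,1)$ or $(3,2)$. In the first case its kernel has dimension $\binom{N-1}2$ and its cokernel has dimension $3$.
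\end{proposition}

The last assertion proves the observation from \cite{Szp} quoted in the Introduction, for all $N$ and $n$.

\begin{proof}
Let $(k,e)=(1,1)$. Then \eqref{eq:koszul} reads $g_i=\sum_jh_{ij}(x_j-\frac{n-1}{n+1}x_i)$ with a constant skew-symmetric matrix $h$. The condition $\ev(g)=0$ says that $h$ annihilates $(1,\dots,1)$. Given this, $\pi_t(g)=0$ says that $h$ annihilates $t$. So the kernel has dimension $\binom{N-1}2$. The rank is $2N-1$, whereas the target has dimension $2N+2$.

Let $N=3$ and $(k,e)=(3,2)$. The permutation-invariant functionals $\lambda$ on $S_3$ form a space of dimension $3$. We look for such a $\lambda$ and a scalar $c$ with $\lambda(f)+cf(E_0)=0$ for all $f\in P^{01}_3$. This space is spanned by the forms $T_0^{-1}(x_1^2x_l)$, and $l=2,3$ give the same condition. We get three linear equations in four unknowns, so there is a non-zero solution. By symmetry and \eqref{eq:koszul}, the relation $\lambda(\pi_t(g))+c\sum t_ig_i(E_i)=0$ holds on $K_3$.

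Let $N=3$ and $(k,e)=(2,1)$. Let $\tau_1,\tau_2$ be the first two elementary symmetric functions of $t$, and let $\Pi_i=\prod_{j\ne i}(t_i-t_j)$. Define a functional on $S_2$ by
\[
\lambda(x_ax_b)=t_at_b+\theta_a+\theta_b,\qquad\theta_a=\tfrac{n-1}2\,t_a(\tau_1-t_a)+\tfrac{(n-1)(n-2)}{12}\,\tau_2.
\]
We claim that
\begin{equation}\label{eq:rel}
\lambda(\pi_t(g))=\sum\Pi_l\,g_l(E_l)\qquad\text{for all }g\in K_2.
\end{equation}
Fix $i\ne j$. Let $\gamma_r$ be the vector with $i$th entry $p_r(x_i,x_j)$, $j$th entry $-p_r(x_j,x_i)$ and zeros elsewhere, where
\begin{align*}
p_1(x,y)&=(n-1)x-(n+1)y,\\
p_2(x,y)&=(n-1)(n-2)x^2-2(n^2-4)xy+(n+1)(n+2)y^2.
\end{align*}
Up to scalars, $h_{ij}=x_a-x_b$ in \eqref{eq:koszul} gives $(x_a-x_b)\gamma_1$, and $h_{ij}=x_i+x_j$ gives $\gamma_2$. It suffices to check \eqref{eq:rel} on these vectors.

Let $s,q$ be the sum and product of $t_i,t_j$, and let $s',q'$ be the sum and product of the other two coordinates of $t$. For $g=x_a\gamma_1$ the right side of \eqref{eq:rel} is
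\[
(n-1)(t_i-t_j)(t_a^2-s't_a+q'),
\]
and the left side differs from it by a term independent of $a$. For $g=\gamma_2$ both sides expand to $(n-1)(n-2)(t_i-t_j)(s^2-2q-ss'+2q')$. This proves \eqref{eq:rel}.
\end{proof}

\section{Independence of the conditions in all other cases}\label{sec:indep}

In this section $n\ge2e$. The essential case is $N=3$, for which we need two lemmas.

\begin{lemma}\label{lem:lift}
Let $N=3$, $\eta=x_0-x_1$, $\xi=x_2-x_3$ and $M=P^{02}+P^{03}+P^{12}+P^{13}$. For $j,j'\ge0$ put $c=\lceil j/2\rceil$, $c'=\lceil j'/2\rceil$ and $a=e-c-c'$. Then, in $\C[x_0,x_2]$:
\begin{itemize}
\item[(a)] $\ini^\xi_{j'}\ini^\eta_jM$ contains $P_{c,c'}(x_0,x_2)$;
\item[(b)] if $a\ge1$, then $P_{c,c'}(x_0,x_2)+(x_2^e)$ contains all forms of degree at least $a+e-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We first show that $\ini_j^\eta(P^{0l}+P^{1l})\supset P_{c,0}(x_0,x_l)$ for $l=2,3$. Let $T=T_{x_l,1-n}$, whose image is $\ker D^n$, and let $b=\max\{0,e-c\}$. By Lemma \ref{lem:collide} there is a binary form $\varphi\equiv x_0^b\pmod\eta$ with $\eta^j\varphi\in(x_0^e,x_1^e)$.

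Let $g\in P_{c,0}(x_0,x_l)$ be free of $x_1$. By Lemma \ref{lem:pfaff} we can write $Tg=x_0^bh$. Then $\varphi h$ and $(\varphi-x_0^b)h/\eta$ lie in $\ker D^n$. Hence $\varphi h=Tg'$ for some $g'\equiv g\pmod\eta$. Write $\eta^j\varphi h=x_0^eh'+x_1^eh''$. After division by $x_1^e$ we may assume $h'\in\ker D^e$. Since $2e\le n$, we then have $x_0^eh'=Tg''$ for some $g''$. By Lemma \ref{lem:pfaff}, $g''\in P^{0l}$ and $\eta^jg'-g''\in P^{1l}$, as required.

It follows that $\ini_j^\eta M\supset T_{x_0,1+n+c}^{-1}(x_2^b,x_3^b)$. Now apply Lemma \ref{lem:collide} to $\xi$.

(b) In degree $a+e-1\le n-c'-1$ the operator $T_{x_2,1-n+c'}$ is bijective. By Lemma \ref{lem:pfaff} it maps the given sum onto $(x_0^a,x_2^e)_{a+e-1}$, which contains all forms of this degree. Higher degrees follow by multiplying by $x_0-x_2$ and adding powers of $x_2$.
\end{proof}

\begin{lemma}\label{lem:lambda}
Let $e\ge2$ and $\nu=\pm n$, and let $x,y,z$ be three of the variables. Let $p(x,y)$ be the form of degree $e$ with $T_{x,1+\nu}\,p=y^e$. For $g\in\C[x,y,z]_{3e-3}$ let $\lambda(g)$ be the coefficient of $(xyz)^{e-1}$ in $T_{z,1-\nu}\,g$. Then:
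\begin{itemize}
\item[(a)] $p(x,y)-p(y,x)$ is a non-zero multiple of $(x-y)x^{e-1}$ modulo $(x-y)^2$;
\item[(b)] $\lambda\bigl((x-y)^{2e-3}p\bigr)\ne0$;
\item[(c)] if $e\ge3$, then $\lambda\bigl((x-y)^{2e-5}(x-z)(y-z)p\bigr)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w=(x+y)/2$ and $\delta=(x-y)/2$. Expanding $y^e=(x-2\delta)^e$ shows that, up to a non-zero scalar,
\[
p=\sum_qc_qw^{e-q}\delta^q,\qquad c_q=\binom eq\sum_i\binom qi(-2)^i\frac{(-\nu-e)_i}{(-2e)_i}.
\]
In particular
\[
c_1=-\nu,\qquad c_3=c_1\,\frac{(e-2)(2\nu^2-3e+1)}{6(2e-1)},
\]
which proves (a). By the Chu--Vandermonde identity,
\[
T_{z,1-\nu}(w^b)=\sum_i\binom bi\mu_i(-z)^iw^{b-i},\qquad\mu_i=\frac{(e+\nu)_i}{(e+1)_i},
\]
and $\mu_i\ne0$ for $i<e$. The functional $\lambda$ vanishes on forms which are odd in $\delta$ and on multiples of $\delta^{2e-1}$. Let $C\ne0$ be the coefficient of $(xy)^{e-1}$ in $\delta^{2e-2}$. The value in (b) is a non-zero multiple of $Cc_1\mu_{e-1}$, so (b) holds.

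In (c) we have $(x-z)(y-z)=(w-z)^2-\delta^2$, and only the terms
\[
c_1\delta^{2e-4}(w-z)^2w^{e-1}-c_1\delta^{2e-2}w^{e-1}+c_3\delta^{2e-2}(w-z)^2w^{e-3}
\]
contribute. The coefficient of $(xy)^{e-1}$ in $\delta^{2e-4}w^2$ is $-C/(2e-3)$. So the value is a non-zero multiple of
\[
(2e-3)c_3\mu_{e-3}-c_1\Bigl((2e-2)(\mu_{e-1}+\mu_{e-2})+\tbinom{e-1}2\mu_{e-3}\Bigr)=\frac{c_1\mu_{e-3}}{6(2e-1)}\,G,
\]
where
\[
G=(e-2)\bigl((2e-3)(2\nu^2-3e+1)-3(e-1)(2e-1)\bigr)-6(\nu+2e-3)(\nu+4e-3).
\]
For $e=3$ we get $G=-72(\nu+3)\ne0$. For $e=4$ we get $G=2(7\nu^2-54\nu-313)$, which has no rational root. For $e\ge5$ we use $3(e-1)(2e-1)\le(2e-3)(3e+1)$ and $2e\le n$ to obtain
\[
G\ge21(2n^2-3n)-6(2n-3)(3n-3)=(2n-3)(3n+18)>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:P3}
Let $N=3$ and let $t$ be general.
\begin{itemize}
\item[(a)] If $k\ge\max\{1,3e-3\}$, then $\pi_t:K_k\to S_k$ is surjective.
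\item[(b)] If $k\ge\max\{e+2,3e-3\}$, then $(\pi_t,\ev):K_k\to S_k\oplus\C^4$ is surjective.
\end{itemize}
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{lem:lift}.

\emph{Step 1: passing to the limit.} For (a) put $L=M+P^{01}+P^{23}$. By \eqref{eq:limit} it suffices to show that $L_k=S_k$.

For (b) we change coordinates in the target. We keep $\pi_t$ and replace $\ev$ by
\[
\eps^{-1}\sum_{j\ne0}t_jg_j(E_0),\qquad\sum_{j\ne1}t_jg_j(E_1),\qquad t_2g_2(E_2),\qquad\eps^{-1}t_3g_3(E_3).
\]
The operator $T_j$ is the identity modulo $x_j$. So by \eqref{eq:param} these functionals tend, up to sign, to
\[
h_{01}(E_0),\qquad h_{01}(E_1),\qquad T_2^{-1}(x_3^eh_{23})(E_2),\qquad T_3^{-1}(x_2^eh_{23})(E_3).
\]
The four limits are linearly independent. To see this, take $h_{01}=x_i^{k-e}$ for $i=0,1$ and $h_{23}=(x_i-x_0)^{k-e}$ for $i=2,3$, and note that $T_2^{-1}(x_3^e)(E_2)=\pm(n-e)_e/(n+1)_e\ne0$ by \eqref{eq:chu}.

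Let $P_\circ^{01}\subset P^{01}$ be the $A$-submodule on which the first two limits vanish, and $P_\circ^{23}\subset P^{23}$ the one on which the last two vanish. For (b) it suffices to show that $L_k=S_k$, where now $L=M+P_\circ^{01}+P_\circ^{23}$. If a form $q\in A$ vanishes at $E_i$ and $E_j$, then $qP^{ij}\subset P_\circ^{ij}$. In both cases $L$ therefore contains
\[
M'=M+\eta P^{23}\qquad\text{and}\qquad M''=M'+\xi P^{01}.
\]
Note that $k=3e-3$ forces $e\ge2$ in (a) and $e\ge3$ in (b).

\emph{Step 2: $L$ contains $\eta S_{k-1}$.} Let $j\ge1$ and $j'\ge0$. By Lemma \ref{lem:lift}(a), the module $\ini_{j'}^\xi\ini_j^\eta M'$ contains $P_{c,c'}(x_0,x_2)+(x_2^e)$. We have
\[
k-j-j'\ge3e-3-2(c+c')=e+2a-3.
\]
By Lemma \ref{lem:lift}(b), this module contains all forms of degree $k-j-j'$, unless $k=3e-3$ and $j,j'$ are even with $j+j'=2e-2$. For such an exceptional pair we have $a=1$, and the quotient is spanned by $x_0^{e-1}$. This settles Step 2 if $k>3e-3$.

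Let $k=3e-3$ and let $\sigma$ interchange $x_0$ and $x_1$. Since no odd $j$ is exceptional, $S_k$ is spanned by $M'_k$ and the $\sigma$-invariant forms. As $M'$ is stable under $\sigma$, we get $g-\sigma g\in M'$ for all $g\in S_k$. For an exceptional pair with $j'>0$ take
\[
g=\eta^{j-1}\xi^{j'}p\in\xi P^{01},\qquad p=T_0^{-1}(x_1^e).
\]
Then $g+\sigma g=\eta^{j-1}\xi^{j'}(p-\sigma p)$ lies in $M''$. By Lemma \ref{lem:lambda}(a) it follows that $x_0^{e-1}\in\ini_{j'}^\xi\ini_j^\eta M''$. Only the pair $(2e-2,0)$ is left, so $M''\cap\eta S_{k-1}$ has codimension at most one in $\eta S_{k-1}$.

Now set $x_3=x_2$ and apply the functional $\lambda$ of Lemma \ref{lem:lambda} with $(x,y,z)=(x_0,x_1,x_2)$ and $\nu=n$. The resulting functional on $S_k$ vanishes on $M''_k$, since by Lemma \ref{lem:pfaff} the operator $T_{x_2,1-n}$ maps the image of $M''$ into $(x_0^e,x_1^e,x_2^e)$. Lemma \ref{lem:lambda}(b) in case (a), and Lemma \ref{lem:lambda}(c) in case (b), gives an element of $L\cap\eta S_{k-1}$ on which it does not vanish. Hence $\eta S_{k-1}\subset L$.

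\emph{Step 3: $L_k$ maps onto $(S/\eta S)_k$.} The image of $L_k$ contains all forms of degree $k$ divisible by $x_0^e$. In case (b) this holds because $h_{01}$ may be any element of $(x_2,x_3,x_0x_1)$ and $k-e\ge2$. So the image contains $T_0^{-1}(x_0^e,x_2^e,x_3^e)_k$, which is everything if $k>3e-3$.

If $k=3e-3$, this space is the kernel of $\lambda$ for $(x,y,z)=(x_3,x_2,x_0)$ and $\nu=-n$. The corresponding form $p$ lies in $P^{23}$ by Lemma \ref{lem:pfaff}. Again Lemma \ref{lem:lambda}(b), respectively (c), gives an element of $L$ outside the kernel.
\end{proof}

\begin{proposition}\label{prop:PN}
Let $N\ge3$ and $k\ge\max\{1,N(e-1)\}$. Except in the cases of Proposition \ref{prop:sporadic}, the map $(\pi_t,\ev):K_k\to S_k\oplus\C^{N+1}$ is surjective for general $t$.
\end{proposition}

\begin{proof}
The module $K$ contains the corresponding module for any four of the variables, extended by zero entries.

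The space $S_k$ is spanned by the products $x_0^{b_0}\prod_{i\ge1}(x_i-x_0)^{b_i}$. In such a product keep $x_0^{b_0}$ and the three other factors with the largest exponents. This gives a form in four variables of degree at least $3k/N$, hence at least $\max\{1,3e-3\}$. By Proposition \ref{prop:P3}(a) it lies in the $A$-module $\pi_t(K)$. So does the whole product, and $\pi_t$ is surjective.

It remains to show that $\ev$ maps $K_k\cap\ker\pi_t$ onto $\C^{N+1}$. For $k\ge e+2$ this follows by applying Proposition \ref{prop:P3}(b) to sets of four variables. The only other case is $(k,e)=(2,1)$ with $N\ge4$.

In the variables $x_0,\dots,x_3$ the space $K_1\cap\ker\pi_t$ has dimension at least $6-4=2$. The kernel of $\ev$ on it has dimension $1$ by Proposition \ref{prop:sporadic}. By symmetry and the generality of $t$, it contains a vector $g$ with $g_0(E_0)\ne0$. Then $\ev((x_0-x_4)g)$ is a non-zero multiple of the first unit vector. The other unit vectors are obtained by symmetry.
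\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $e=m-k-1$ is arbitrary. The inequality $m\le\frac32(k+1)$ is equivalent to $k\ge2e-1$.

(a) If $k\le2e-2$, then \eqref{eq:range} gives $k<n$, and the system is empty by Proposition \ref{prop:empty}. Let $k\ge2e-1$. Then $k\ge1$ because $m\ge2$. For $e'=\max\{e,1\}$ we have $k\ge2e'-1$, and $n\ge2e'$ by \eqref{eq:range}. Take the form $Q$ of Theorem \ref{thm:surface} for $e'$, in the variables $x_0,\dots,x_3$. The product $(x_0-x_1)^{k-2e'+1}Q$ has degree $d$, vanishes on $W\subset\P^N$ and has multiplicity $k+e'+1\ge m$ at $R$.

(b) We may assume that the system is non-empty, and we must decide when the conditions are dependent.

Let $e\le0$. The space $I(W)_{n+1}$ contains $x_l(t_jx_i^n-t_ix_j^n)$ for all distinct $i,j,l$. So it contains a form not vanishing at $R$ and, as $N\ge3$, a form with lowest term $x_l-x_0$ at $R$ for each $l\ge1$. Multiplying by forms of degree $k-1$, we obtain as a lowest term every monomial of degree at most $k$ in the $x_l-x_0$. Since $m\le k+1$, the conditions are independent.

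Let $e\ge1$, so that $n\ge2e$. By Lemma \ref{lem:criterion} and Propositions \ref{prop:sporadic} and \ref{prop:PN}, the conditions are dependent exactly in the cases (ii) and (iii) and when $k\le N(e-1)-1$. The last inequality is equivalent to $m\ge\frac{N+1}N(k+1)+1$.
\end{proof}

\section{Hypersurfaces close to cones}\label{sec:final}

The pairs $(d,m)$ not covered by Theorem \ref{thm:main} have $d\ge2n$ and $m>d+1-n/2$. For $n=3$ and $n=4$ this concerns only cones of degree at least $2n$. In general the description in the theorem does not extend to this range.

\begin{remark}
Let $N=3$, $n=6$ and $d=m=18$. The inequalities of Theorem \ref{thm:main} would predict a non-empty, non-special system, so that $18R$ would impose $\binom{20}3=1140$ independent conditions on $I(W)_{18}$. But the complete intersection $Z$ imposes $216$ independent conditions in degrees at least $15$. Hence $\dim I(W)_{18}\le1330-216=1114$.
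\end{remark}

We do not know the answer to Problem \ref{prob} outside the range \eqref{eq:range}. Inside it, we have computed the dimension of a special system only for $(k,m)=(1,3)$. In particular we leave open whether the surface of Theorem \ref{thm:surface} is the only member of its linear system for $e\ge2$.

\end{document}
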